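\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\onecolumn

\begin{document}

\title{Non-binary Codes Correcting a Growing Number of Bursts
in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $q$-ary codes correcting $t$ substring edits, each of
which replaces at most $b$ consecutive symbols by at most $b$
symbols. The model covers deletions, insertions, substitutions and
bursts of at most $b$ deletions. For all fixed $q\geq2$, $b\geq1$ and
$\varepsilon>0$, the redundancy is at most
$(4+\varepsilon)t\log n+O(\log n\log\log n)$ bits, where $n$ is the
message length and $t\leq n$ is arbitrary. Encoding and decoding are
deterministic, and their running time is a polynomial in $n$ whose
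degree does not depend on $t$. The construction cuts the message into
blocks and protects the multiset of their hash values. Each value has
only slightly more than $\log n$ bits, half of what the birthday bound
requires, so collisions are numerous. We show that a linear program
resolves almost all of them.
\end{abstract}

\section{Introduction}

Deletions and insertions, often occurring in bursts, are a basic
obstacle in DNA storage and in file synchronization. Levenshtein
\cite{Lev} showed that for fixed $t$, the best redundancy of a binary
$t$-deletion correcting code of length $n$ lies between $t\log n$ and
$2t\log n$, up to lower-order terms. His greedy argument extends to $t$
bounded bursts over any fixed alphabet, but it gives no efficient
encoder or decoder.

For a constant number of errors, explicit constructions have now
passed the greedy bound. Song and Cai \cite{SC} obtained redundancy
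$5\log n+O(\log\log n)$ for two deletions, and $\log n+O(\log\log n)$
for one burst of deletions, over fixed alphabets of even size. They
asked for odd alphabets and for better $q$-ary $t$-deletion codes. Ye
and Ge \cite{YG} reduced the redundancy for one burst to
$\log n+O(1)$. For fixed $t$, the leading term $4t\log n$ was obtained
for binary deletion codes in \cite{SGB} and for bounded substring edits
in \cite{LGF}. The leading term $2t\log n$ was obtained for single-symbol
edits in \cite{GSY,BWHV,XC}. En Gad reached $(2t-1)\log n$ for
$t\geq2$ bounded substring edits over every fixed alphabet, first
existentially \cite{EG1} and then explicitly \cite{EG2}.

The running times of these constructions are guaranteed to be
polynomial only for fixed $t$. For example, the decoder of \cite{EG2}
examines about $n^t$ candidates. When $t$ grows with $n$,
polynomial-time binary codes were given by Haeupler \cite{Hae}, with
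redundancy $O(t\log^2(n/t))$, and by Cheng, Jin, Li and Wu
\cite{CJLW}, with redundancy $O(t\log n)$. These bounds leave the
leading constant unspecified. Applying them to bursts symbol by symbol
also costs a factor proportional to the burst length.

This paper gives a small leading constant in the latter regime. Its
contributions are as follows.
\begin{itemize}
\item[1)] For every fixed $q$, $b$ and $\varepsilon$, we construct
$q$-ary codes correcting $t$ substring edits of size at most $b$, with
redundancy at most $(4+\varepsilon)t\log n+O(\log n\log\log n)$ bits
(Theorem \ref{thm-code}). The codes have zero error for every message.
They can be encoded and decoded in time $n^{O(1/\varepsilon)}$,
uniformly in $t$.
\item[2)] The main tool is a decoder that works with hash values of
$(1+\gamma)\log n$ bits, for any fixed $\gamma>0$. The encoder can
check in polynomial time that a certain collision graph has no long
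walks (Lemma \ref{lem-hash}). This check makes a linear program recover
almost all blocks, for every error pattern (Lemma \ref{lem-LP}).
\end{itemize}

The result does not close the gap in Levenshtein's bounds. For fixed
$t$ it has more redundancy than \cite{EG2}, and for
$\log\log n\ll t\leq n^{o(1)}$ it has about twice the redundancy of
the greedy bound. What it achieves is the coefficient $4$ of
\cite{SGB,LGF}, up to $\varepsilon$, for every fixed alphabet and
burst length, with $t$ removed from the exponent of the running time.

Several ingredients are known. Cutting at markers is used in
\cite{BGZ,LP}, and our markers are non-overlapping strings in the
style of Gilbert \cite{Gil}. Set reconciliation \cite{MTZ} was applied
to pieces of strings in \cite{ACT}. Message-dependent hash functions
appear in \cite{CJLW,Hae,SGB}. Our last decoding step adapts the
halving method of \cite{IMS,CJLW,Hae}. The loop that enforces
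constraints by shortening the message follows \cite{EGYM,EG2}.

Section II collects notation and known tools, and defines the blocks of
a string. Section III constructs the hash functions, and Section IV
constructs the codes. Section V concludes the paper. Two elementary
lemmas are proved in the appendices.

\section{Preliminaries}

Fix integers $q\geq2$, $b\geq1$ and a real number
$\varepsilon\in(0,1]$. Implied constants may depend on these three
numbers, but never on $t$. We assume that $n$ is sufficiently large in
terms of $q,b,\varepsilon$, and that $1\leq t\leq n$. Logarithms have
base $2$ unless indicated.

Strings are over $\mathbb Z_q=\{0,\ldots,q-1\}$, and we write
$w[i:j]=w_{i+1}\cdots w_j$. An \emph{edit} changes a string $auc$ into
$au'c$, where $|u|,|u'|\leq b$. Edits are applied one after another and
may overlap. We write $d(w,w')$ for the least number of single-symbol
insertions and deletions that change $w$ into $w'$. For multisets $A$
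and $A'$, let $\|A-A'\|$ be the $\ell_1$ distance between their
multiplicity vectors. An encoder from $\mathbb Z_q^n$ to
$\mathbb Z_q^{n'}$ has redundancy $(n'-n)\log q$ bits.

\subsection{Some Constructions Related to Reconciliation and
Insertion-Deletion Codes}

The first lemma is the method of \cite{MTZ}. We include its proof to
cover multisets.

\begin{lem}\label{lem-set}
Every multiset $A$ of at most $n$ elements from a universe of size $U$
has a sketch $\mathrm{Set}_s(A)$ of
$(s+1)\lceil\log(U+s+1)\rceil+O(\log n)$ bits, such that $A$ can be
recovered from $\mathrm{Set}_s(A)$ and any multiset $A'$ with
$\|A-A'\|\leq s$. Both computations take time polynomial in $n$, $U$
and $s$.
\end{lem}
\begin{proof}
Embed the universe in the smallest binary field with at least $U+s+1$
elements. The sketch consists of $|A|$ and the values of
$\chi_A(X)=\prod_{a\in A}(X-a)$ at $s+1$ points outside the universe.
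Put $\Delta=|A|-|A'|$. In lowest terms, the numerator and denominator of
$\chi_A/\chi_{A'}$ have degrees at most $(s+\Delta)/2$ and
$(s-\Delta)/2$. Such a rational function is determined by $s+1$ values
and is found by linear algebra. This gives $\chi_A$, whose roots are
found by exhaustive search.
\end{proof}

The next lemma is syndrome decoding of Reed-Solomon codes.

\begin{lem}\label{lem-RS}
Every vector $v$ with at most $n$ entries of $O(\log n)$ bits has a
sketch $\mathrm{RS}_s(v)$ of $O(s\log n)$ bits, such that $v$ can be
recovered from $\mathrm{RS}_s(v)$ and any vector that differs from $v$
in at most $s$ entries. Both computations take polynomial time.
\end{lem}

We use the following results only to protect our own sketch.

\begin{lem}\label{lem-inner}
1) \cite{CJLW,Hae} For $1\leq\kappa\leq K/4$, every
$w\in\{0,1\}^K$ has a sketch of $O(\kappa\log^2(K/\kappa))$ bits from
which $w$ can be recovered, given any binary $w'$ with
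$d(w,w')\leq\kappa$.

2) \cite{SZ} There are binary codes of positive constant rate that
correct a positive constant fraction of insertions and deletions.

In both parts, all algorithms are deterministic and take polynomial
time.
\end{lem}

\subsection{Block Representation of $q$-ary Strings}

Let
\[
\ell=\lceil\log n\rceil,\quad m=2\ell+2,\quad
G=\lceil\sqrt\ell\,\rceil,\quad k=\ell^2,\quad
\rho=\lceil\log_q(2k)\rceil,\quad r=\rho+b.
\]

\begin{defn}[Blocks]
An \emph{anchor} is a string $0^r1v1$ of length $k$ in which $v$ does
not contain $0^\rho$. Its \emph{pivot} is the symbol $1$ that follows
$0^r$. The \emph{blocks} of a string $w$ are the pieces obtained by
cutting $w$ immediately before the pivot of every anchor occurring in
$w$. Their multiset is denoted by $B(w)$.
\end{defn}

Two occurrences of anchors never overlap. Indeed, a run $0^r$ starting
at a later position of an anchor would contain the pivot, contain the
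last symbol, or lie inside $v$.

\begin{lem}\label{lem-four}
If $w'$ is obtained from $w$ by one edit, then $\|B(w)-B(w')\|\leq4$.
\end{lem}
\begin{proof}
See Appendix A.
\end{proof}

The fraction $p$ of strings of length $k$ that are anchors satisfies
\[
p\geq q^{-r-2}(1-kq^{-\rho})\geq\frac1{4q^{b+3}k}.
\]
Let $J=\lceil4q^{b+3}k(\ell+2)\ln q\rceil$, and let $L$ be the least
power of $2$ with $L\geq kJ$. Then $L=O(\ell^5)$.

\begin{defn}[Regularity]
A string of length at most $n$ is \emph{regular} if its substrings of
length $m$ are pairwise distinct and each of its substrings of length
$kJ$ contains an anchor.
\end{defn}

\begin{rem}\label{rem-blocks}
No block contains a whole anchor, so the blocks of a regular string
have length at most $L$. Every block except possibly the first has
length at least $k-r\geq k/2\geq m$. Hence the blocks are pairwise
distinct strings.
\end{rem}

\begin{lem}\label{lem-reg}
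There is an injective map $\mathrm{Reg}$ from $\mathbb Z_q^n$ to the
nonempty regular strings of length at most $n$. The map and its inverse
are computable in polynomial time.
\end{lem}
\begin{proof}
See Appendix B.
\end{proof}

\section{Hashing Blocks Below the Birthday Bound}

In this section, $x$ is a nonempty regular string with blocks
$u_1,\ldots,u_N$, in this order. By Remark \ref{rem-blocks}, we may
identify a block with its place in $x$.

\begin{defn}
A \emph{near-copy} of a substring $y$ of $x$, where $|y|\leq2L$, is a
string $w$ with $d(w,y)\leq2G$. Let $\mathcal N$ be the set of all
near-copies. A \emph{suspect} of a block $u$ is a string that is not a
block of $x$ and is a near-copy of some substring overlapping $u$.
\end{defn}

Since $G\log L=o(\log n)$, a substring has $n^{o(1)}$ near-copies. So
$|\mathcal N|\leq n^{1+o(1)}$, and every block has at most $S$ suspects
for some $S=n^{o(1)}$. All blocks and suspects belong to $\mathcal N$.

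Let
\[
\gamma=\varepsilon/5,\qquad \eta=\lceil(1+\gamma)\ell\rceil,\qquad
M=\lceil2/\gamma\rceil.
\]
For a function $h$ from strings to $\{0,1\}^\eta$, the \emph{collision
graph} $\Gamma_h$ is the following directed multigraph on the blocks of
$x$. It has one arc $u\to u'$ for each suspect $w$ of $u'$ with
$h(w)=h(u)$. Loops are allowed.

\begin{lem}\label{lem-hash}
In time $n^{O(1/\varepsilon)}$ one can find functions $f$ and $h$ on
strings with the following properties. They are described by
$O(\log n)$ bits and can be evaluated in polynomial time. The function
$f$ takes values in $\{0,\ldots,n^3-1\}$ and is injective on
$\mathcal N$. The function $h$ takes values in $\{0,1\}^\eta$, and
\begin{itemize}
\item[1)] at most $M$ blocks have the same value of $h$;
\item[2)] every vertex of $\Gamma_h$ has in-degree at most $M^2$;
\item[3)] $\Gamma_h$ has no directed walk with $M$ arcs.
\end{itemize}
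\end{lem}
\begin{proof}
Represent $w$ by the integer whose digits in base $q+1$ are $w_i+1$,
and let $f(w)$ be its residue modulo a prime $P\leq n^3$. At most
$O(L|\mathcal N|^2)\leq n^{2+o(1)}$ primes divide the difference of two
distinct members of $\mathcal N$. Hence a search finds a prime for
which $f$ is injective on $\mathcal N$.

Regard $f(w)$ as an element of $\mathbb F_{2^{3\ell}}$. Let $h(w)$ be
the first $\eta$ bits of $F(f(w))$, where $F$ is a polynomial over this
field of degree less than $2M+2$. If $F$ is uniformly random, the values
of $h$ at any $2M+2$ distinct members of $\mathcal N$ are independent
and uniform. We bound the probability that each property fails, using
$2^\eta\geq n^{1+\gamma}$ and $\gamma M\geq2$.

Property 1) fails with probability at most
$n^{M+1}2^{-\eta M}\leq1/n$.

Suppose that 1) holds and 2) fails. Then some block has $M+1$ distinct
suspects, each with the same hash value as some block. Suspects are not
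blocks, so this has probability at most $n(Sn2^{-\eta})^{M+1}=o(1)$.

Suppose that 3) fails. Then there are blocks $v_0,\ldots,v_M$ and, for
$1\leq i\leq M$, a suspect $w_i$ of $v_i$ with $h(w_i)=h(v_{i-1})$.

\emph{Case 1}: The strings $w_i$ are distinct. The probability that
such a walk exists is at most $n^{M+1}S^M2^{-\eta M}=o(1)$.

\emph{Case 2}: We have $w_a=w_{a+j}$ for some $a$ and $j\geq1$. Choose
$j$ minimal, so that $w_a,\ldots,w_{a+j-1}$ are distinct. There are at
most $(nS)^j$ choices for the pairs $(v_i,w_i)$ with $a\leq i<a+j$. They
satisfy the $j$ equations
\[
h(w_i)=h(v_{i-1})\quad(a<i<a+j),\qquad h(w_a)=h(v_{a+j-1}).
\]
Thus this case has probability at most
$\sum_{j=1}^M(nS2^{-\eta})^j=o(1)$.

It follows that a suitable $F$ exists. There are
$n^{O(1/\varepsilon)}$ polynomials to try, and each property can be
checked in polynomial time.
\end{proof}

We call $f(w)$ the \emph{fingerprint} of $w$. Fingerprints are longer
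than values of $h$, so we use them only to repair a small number of
residual errors.

\section{$q$-ary Codes Correcting $t$ Substring Edits}

Let
\[
T=3bt,\quad s=4t+\lceil bt/k\rceil+2,\quad
\theta=\lfloor T/G\rfloor+1,\quad \lambda=2M^{2M+1}\theta.
\]
Note that $\lambda=O(t/\sqrt\ell+1)$.

The \emph{links} of a sequence of strings $w_1,\ldots,w_j$, each of
length at most $L$, are the triples $(f(w_i),|w_i|,f(w_{i+1}))$ for
$1\leq i\leq j$. Here $f(w_{j+1})$ stands for a special end symbol.
Inserting or deleting one term changes the multiset of links by at most
$3$ in $\ell_1$ distance.

The \emph{$\Lambda$-windows} of a string are its consecutive pieces of
length $\Lambda$, the last of which may be shorter. Let $\Lambda_0$ be
the largest power of $2$ not exceeding $\ell$.

\textbf{Construction 1}: For a nonempty regular string $x$ with blocks
$u_1,\ldots,u_N$, let $\mathrm{Sk}(x)$ consist of
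\begin{itemize}
\item[i)] the length $|x|$ and the descriptions of $f$ and $h$ from
Lemma \ref{lem-hash};
\item[ii)] $\mathrm{Set}_s$ of the multiset $\{h(u_1),\ldots,h(u_N)\}$;
\item[iii)] $\mathrm{Set}_{12\lambda}$ of the links of $u_1,\ldots,u_N$;
\item[iv)] for each $\Lambda\in\{L/2,L/4,\ldots,\Lambda_0\}$, the sketch
$\mathrm{RS}_{8\lambda}$ of the vector of fingerprints of the
$\Lambda$-windows of $x$;
\item[v)] $\mathrm{RS}_{4\lambda}$ of the vector of $\Lambda_0$-windows
of $x$.
\end{itemize}
Each part is padded to a length that does not depend on $x$.

\begin{thm}\label{thm-sketch}
The sketch $\mathrm{Sk}(x)$ is computable in time
$n^{O(1/\varepsilon)}$, and its length in bits is at most
\[
(4+4\gamma+o(1))\,t\log n+O(\log n\log\log n).
\]
Moreover, $x$ can be recovered in polynomial time from $\mathrm{Sk}(x)$
and any string $z$ such that
\begin{equation}\label{eq-close}
d(x,z)\leq T\quad\text{and}\quad\|B(x)-B(z)\|\leq s.
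\end{equation}
\end{thm}

Before proving the theorem, we set up the linear program and establish
its key property.

Fix $z$ with $d(x,z)\leq T$. An optimal alignment of $x$ and $z$ is a
monotone lattice path from $(0,0)$ to $(|x|,|z|)$ with at most $T$
non-diagonal steps. It is used only in the analysis. For each
$i\in\{0,\ldots,|z|\}$, choose a point of this path with second
coordinate $i$. An interval $z[i:j]$ then determines a subpath. Its
\emph{cost} is the number of non-diagonal steps of the subpath, and its
\emph{image} is the interval of $x$ that the subpath traverses. Costs
and images of intervals of $x$ are defined symmetrically. An interval is
\emph{light} if its cost is at most $G$, and \emph{heavy} otherwise.

\begin{rem}\label{rem-align}
The distance $d$ between an interval and its image is at most the cost.
Non-overlapping intervals have non-overlapping images, in the same
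order, and their total cost is at most $T$. In particular, at most
$\theta-1$ of them are heavy. If $z[i:j]$ is light, $|w|\leq L$ and
$d(w,z[i:j])\leq G$, then $w$ is a near-copy of the image of $z[i:j]$.
\end{rem}

For $a\in\{0,1\}^\eta$, let $n_a$ be the number of blocks $u$ of $x$
with $h(u)=a$. Form an acyclic network on the vertices
$0,1,\ldots,|z|$. For every $i<j$, it has the following arcs from $i$
to $j$:
\begin{itemize}
\item one \emph{blank} arc;
\item one arc with \emph{label} $w$ for every string $w$ such that
$k/2\leq|w|\leq L$ and $d(w,z[i:j])\leq G$.
\end{itemize}
The network has polynomial size. Consider the following linear program.
\begin{quote}
(LP) Find a unit flow from $0$ to $|z|$ that maximizes the total flow on
labelled arcs. For each $a$, the total flow on arcs whose label has hash
value $a$ must be at most $n_a$.
\end{quote}
An optimal flow can be found, and written as a convex combination of
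polynomially many paths, in polynomial time. We regard this combination
as a random path $\pi$. A labelled arc from $i$ to $j$ is \emph{light}
if $z[i:j]$ is light, and its image is the image of $z[i:j]$. A block
$u$ of $x$ is \emph{missed} if $\pi$ has no light arc with label $u$.

\begin{lem}\label{lem-LP}
The expected number of missed blocks is at most $\lambda$.
\end{lem}
\begin{proof}
\textbf{Step 1: Locating labels.} Suppose that two substrings of $x$
have length at least $k/2-2G$ and are at distance $\delta\leq4G$. An
optimal alignment of them has a run of at least
$(k/2-6G)/(4G+1)\geq m$ consecutive matches. By regularity, the two
copies of this run occupy the same positions of $x$. So the substrings
overlap, their left endpoints differ by at most $\delta$, and their
right endpoints differ by at most $\delta$.

Define the \emph{core} of a block by removing $2G$ positions from each
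end. The observation above and Remark \ref{rem-align} give two facts.
\begin{itemize}
\item[(a)] A path has at most one light arc with a given label. Indeed,
the images of two such arcs would be non-overlapping and at distance at
most $4G$.
\item[(b)] If the label of a light arc is a block $u$, then the image of
the arc contains the core of $u$.
\end{itemize}

Let $\mu(w)$ be the probability that $\pi$ has a light arc with label
$w$. By (a), this is also the total flow on such arcs. For a block $u$,
let $D(u)=1-\mu(u)$ be the probability that $u$ is missed.

\textbf{Step 2: A false label displaces a block.} Suppose that $\pi$ has
a light arc whose label $w$ is not a block. Its image has length at
least $k/2-2G>6G$. By Remark \ref{rem-blocks}, at most $6G$ consecutive
positions of $x$ lie outside all cores. So the image meets the core of
some block $u'$, and $w$ is a suspect of $u'$. The images of the arcs of
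$\pi$ do not overlap, so (b) shows that $u'$ is missed. A union bound
gives
\begin{equation}\label{eq-false}
\mu(w)\leq\sum_{u':\ w\text{ is a suspect of }u'}D(u')
\end{equation}
for every string $w$ that is not a block.

\textbf{Step 3: Little capacity is left over.} Let
\[
e(a)=n_a-\sum_{w:\ h(w)=a}\mu(w).
\]
The constraints of (LP) give $e(a)\geq0$. At least $N-\theta$ blocks of
$x$ are light and have length at least $k/2$. Each of them labels an arc
that spans its image in $z$. Joining these arcs by blank arcs gives a
feasible path, so the optimum of (LP) is at least $N-\theta$. On any
path, fewer than $\theta$ labelled arcs fail to be light. Therefore
$\sum_w\mu(w)\geq N-2\theta$, that is,
\begin{equation}\label{eq-slack}
\sum_a e(a)\leq2\theta.
\end{equation}

\textbf{Step 4: Propagation along the collision graph.} Let $u$ be a
block and $a=h(u)$. The definition of $e(a)$ gives
\[
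D(u)\leq\sum_{\substack{v\text{ a block}\\h(v)=a}}D(v)
=e(a)+\sum_{\substack{w\text{ not a block}\\h(w)=a}}\mu(w).
\]
By \eqref{eq-false},
\[
D(u)\leq e(h(u))+\sum_{u\to u'}D(u'),
\]
where the sum is over the arcs of $\Gamma_h$ leaving $u$, with
multiplicity. Substitute this inequality into itself repeatedly. By 3)
of Lemma \ref{lem-hash} the process terminates. It bounds $D(u)$ by the
sum of $e(h(u'))$ over all walks starting at $u$, where $u'$ is the last
vertex of the walk. By 2) and 3), at most
$\sum_{j=0}^{M-1}M^{2j}\leq M^{2M}$ walks end at any given vertex. Using
1) and \eqref{eq-slack}, we obtain
\[
\sum_uD(u)\leq M^{2M}\sum_{u'}e(h(u'))
\leq M^{2M+1}\sum_ae(a)\leq\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sketch}]
The encoding time follows from Lemmas \ref{lem-set}, \ref{lem-RS} and
\ref{lem-hash}. Part ii) of the sketch has at most
\[
(s+1)(\eta+1)+O(\log n)=(4+4\gamma+o(1))\,t\log n+O(\log n)
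\]
bits. There are $O(\log\ell)$ window lengths, so the other parts have
\[
O(\lambda\ell\log\ell)=o(t\log n)+O(\log n\log\log n)
\]
bits in total. It remains to describe the decoder, which has three
steps.

\textbf{Step 1: Solve (LP).} Part i) gives $|x|$, $f$ and $h$. By
\eqref{eq-close}, the multisets of hash values of $B(x)$ and $B(z)$ are
at distance at most $s$. So part ii) gives all the numbers $n_a$. The
decoder solves (LP) and computes the distribution of $\pi$.

\textbf{Step 2: Place most blocks.} Let $X$ be the number of blocks that
are not missed, and let $Y$ be the number of labelled arcs of $\pi$.
Lemma \ref{lem-LP} gives $\mathbb EX\geq N-\lambda$, and the constraints
of (LP) give $\mathbb EY\leq N$. By fact (b), the blocks that are not
missed occur on $\pi$ in their true order. Thus the label sequence of
$\pi$ arises from $u_1,\ldots,u_N$ by deleting $N-X$ terms and inserting
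$Y-X$ terms. The expected number of these operations is at most
$2\lambda$.

Hence the expected multiplicity vector of the links of the label
sequence is within $\ell_1$ distance $6\lambda$ of the true one. The
true vector is integral, so rounding each coordinate to a nearest
integer at most doubles this distance. Part iii) now gives the true
links. The fingerprints $f(u_j)$ are distinct, so following the links
backwards from the end symbol gives $f(u_j)$ and $|u_j|$ for all $j$, in
order.

Choose a path in the support of $\pi$ on which the largest number of the
values $f(u_j)$ occur as fingerprints of labels. This number is at least
$N-\lambda$. For each value that occurs, take one such label as the
estimate of $u_j$. If its arc is light, the label belongs to
$\mathcal N$, and so it equals $u_j$ by the injectivity of $f$. Distinct
values use distinct arcs, so fewer than $\theta$ of these estimates are
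wrong. Use $0^{|u_j|}$ whenever there is no estimate of length $|u_j|$.

Concatenation gives a string $\hat x$ of length $|x|$ that agrees with
$x$ outside at most $\lambda+\theta\leq2\lambda$ blocks. Each block meets
at most two $L$-windows. So at most $4\lambda$ of the $L$-windows of
$\hat x$ are wrong.

\textbf{Step 3: Halve the windows.} Let
$\Lambda\in\{L/2,\ldots,\Lambda_0\}$, and suppose that at most $4\lambda$
of the $2\Lambda$-windows of $\hat x$ are wrong. Then at most $8\lambda$
of its $\Lambda$-windows are wrong. So part iv) gives the fingerprints of
all the $\Lambda$-windows $y_1,y_2,\ldots$ of $x$.

A \emph{proposal} for $y_i$ is a string $w$ together with an interval of
$z$ at distance at most $G$ from $w$, such that $|w|=|y_i|$ and
$f(w)=f(y_i)$. There are polynomially many proposals. By dynamic
programming, choose one proposal for each of as many windows as
possible, so that the chosen intervals are non-overlapping and follow
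the order of the windows.

The light windows of $x$ with their images form one such choice. Hence
fewer than $\theta$ windows receive no proposal. A chosen proposal with a
light interval has $w\in\mathcal N$, so $w=y_i$. Fewer than $\theta$
chosen intervals are heavy. Rebuild $\hat x$ from the chosen strings,
filling the other windows with zeros. Now at most
$2\theta\leq4\lambda$ of its $\Lambda$-windows are wrong.

By induction, we reach an estimate with at most $4\lambda$ wrong
$\Lambda_0$-windows. Part v) then gives $x$.
\end{proof}

We now turn the sketch into a code. For a message $v\in\mathbb Z_q^n$,
let $x=\mathrm{Reg}(v)$. Read $\mathrm{Sk}(x)$ as an integer, and let $y$
be its expansion in base $q$, with
$\lceil|\mathrm{Sk}(x)|/\log q\rceil$ digits.

To protect $y$, write each of its digits with $\lceil\log q\rceil$ bits,
and compute the sketch in 1) of Lemma \ref{lem-inner} with
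$\kappa=6bt\lceil\log q\rceil$. Pad this sketch to
$\Theta(t(\log\log n)^2)$ bits and encode it by the code in 2) of that
lemma. Call the result $y'$, and regard it as a $q$-ary string. Then
$|y'|=\Theta(t(\log\log n)^2)$, and the code containing $y'$ corrects
$6bt$ insertions and deletions. Define
\begin{equation}\label{eq-enc}
\mathcal E(v)=\big(x,\ 0^{\,n-|x|},\ y,\ y'\big).
\end{equation}

\begin{thm}\label{thm-code}
Fix $q\geq2$, $b\geq1$ and $\varepsilon\in(0,1]$. For all sufficiently
large $n$ and all $1\leq t\leq n$, the encoder $\mathcal E$ in
\eqref{eq-enc} defines a $q$-ary code correcting any $t$ or fewer
substring edits of size at most $b$. In particular, it corrects $t$
bursts of at most $b$ deletions each. Its redundancy is at most
\[
(4+\varepsilon)\,t\log n+O(\log n\log\log n)
\]
bits. Encoding and decoding are deterministic and take time
$n^{O(1/\varepsilon)}$, uniformly in $t$.
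\end{thm}
\begin{proof}
The redundancy is $(|y|+|y'|)\log q$. The stated bound follows from
Theorem \ref{thm-sketch}, because $4\gamma<\varepsilon$ and
$|y'|=o(t\log n)$.

Suppose that $\mathcal E(v)$ suffers at most $t$ edits. These amount to
at most $2bt$ single-symbol insertions and deletions, so each boundary
between the four parts moves by at most $2bt$ positions. The lengths of
$y$ and $y'$ are known. Cutting the received string at the original
positions therefore gives strings within distance $6bt$ of $y$ and $y'$.
In the second string, replace every non-binary symbol by $0$. This does
not increase its distance from $y'$. By Lemma \ref{lem-inner}, we recover
$y'$, then $y$, and hence $\mathrm{Sk}(x)$ and $|x|$.

Let $z$ consist of the first $|x|$ received symbols. We check that it
satisfies \eqref{eq-close}. Follow the right boundary of $x$ through the
edits. Whenever an edit straddles it, place it after the replacement
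string. This shows that some prefix $z^*$ of the received string arises
from $x$ by at most $t$ edits. Thus $d(x,z^*)\leq2bt$, and Lemma
\ref{lem-four} gives $\|B(x)-B(z^*)\|\leq4t$.

One of $z$ and $z^*$ extends the other by at most $bt$ symbols. Anchors
do not overlap, so the extension adds at most $\lceil bt/k\rceil$
anchors, all after the existing ones. It therefore replaces the last
block by at most $\lceil bt/k\rceil+1$ blocks. Consequently,
$d(x,z)\leq3bt=T$ and $\|B(x)-B(z)\|\leq s$.

Theorem \ref{thm-sketch} now gives $x$, and Lemma \ref{lem-reg} gives
$v$. Every step runs within the stated time.
\end{proof}

\section{Conclusions}

We gave codes with redundancy
$(4+\varepsilon)t\log n+O(\log n\log\log n)$ for $t$ bounded substring
edits over any fixed alphabet, with complexity polynomial in both $n$
and $t$.

The constant $4$ comes only from Lemma \ref{lem-four}. An edit that
leaves all pivots in place changes the multiset of blocks by at most
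$2$, which is the greedy coefficient. So the whole loss is due to edits
that move, create or destroy block boundaries. We do not know how to
remove this loss in polynomial time. Making the algorithms run in
near-linear time is a second problem that we leave open.

\appendices

\section{Proof of Lemma \ref{lem-four}}

Write $w=auc$ and $w'=au'c$ with $|u|,|u'|\leq b$. Call a pivot of either
string \emph{shared} if it lies in $a$ or $c$ and the same position of
$a$ or $c$ is a pivot of the other string. Call it \emph{private}
otherwise. Let $j$ and $j'$ be the numbers of private pivots of $w$ and
$w'$.

Call an anchor \emph{crossing} if it is contained in neither $a$ nor $c$.
The anchor of a private pivot is crossing. Since anchors do not overlap,
a private pivot in $a$ comes after every shared pivot in $a$. Likewise, a
private pivot in $c$ comes before every shared pivot in $c$. So $w$ and
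$w'$ have the same blocks, except between the last shared pivot in $a$
(or the start) and the first shared pivot in $c$ (or the end). Hence
\[
\|B(w)-B(w')\|\leq(j+1)+(j'+1),
\]
and it suffices to prove that $j+j'\leq2$.

Since $k>b$, a crossing anchor contains the last symbol of $a$ or the
first symbol of $c$. Thus $j,j'\leq2$. By symmetry, it remains to show
that $j=2$ implies $j'=0$.

If $j=2$, then $w$ has two crossing anchors. The first ends inside $u$
and the second starts inside $u$. Therefore $a$ ends with $0^r1v'$, where
$v'$ does not contain $0^\rho$, and $c$ begins with $0^e1$, where
$\rho=r-b\leq e<r$. The two displayed symbols $1$ are the private pivots
of $w$, so neither is a pivot of $w'$. Suppose that $w'$ has a crossing
anchor $A$. There are four remaining places for its pivot.

\emph{Case 1}: It lies in $a$, before the displayed run $0^r$. As $A$
extends beyond $a$, it contains this run after its pivot.

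\emph{Case 2}: It lies in $v'$. Then the $r$ zeros before it also lie in
$v'$.

\emph{Case 3}: It lies in $u'$. The anchor continues for
$k-r-1\geq b+r$ symbols after its pivot, so it contains $0^e$ there.

\emph{Case 4}: It lies in $c$, after the displayed $1$. As $A$ starts
before $c$, this $1$ is among the first $r$ symbols of $A$.

Case 2 contradicts the property of $v'$, and the other cases contradict
the definition of an anchor. Hence $j'=0$. \qed

\section{Proof of Lemma \ref{lem-reg}}

We define an injective map $\Phi$ that shortens every non-regular string
$w$ of length at most $n$ by exactly one symbol. Positions are written
with $\ell$ digits in base $q$.

\emph{Case 1}: We have $w[i:i+m]=w[j:j+m]$ for some $i<j$. Take the first
such pair. Remove $w[j:j+m]$, and prepend the symbol $0$ and the
positions $i$ and $j$. The length drops by $m-2\ell-1=1$. The removed
symbols can be restored from left to right using $w_{j+g}=w_{i+g}$ for
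$g=1,\ldots,m$, even if the two copies overlap.

\emph{Case 2}: Otherwise, some substring of length $kJ$ contains no
anchor. Take the first one. It is a concatenation of $J$ non-anchors of
length $k$, and the number of such concatenations is
\[
q^{kJ}(1-p)^J\leq q^{kJ}e^{-pJ}\leq q^{kJ-\ell-2}.
\]
Remove the substring. Prepend the symbol $1$, its position, and its
lexicographic rank among these concatenations, written with $kJ-\ell-2$
digits. Again the length drops by one. The concatenations are recognized
by a deterministic automaton of size polynomial in $\ell$. So counting
paths computes ranks and their inverses in polynomial time.

The first symbol of $\Phi(w)$ identifies the case, so $\Phi$ is
invertible in polynomial time. To compute $\mathrm{Reg}(v)$, apply $\Phi$
until the string is regular. Strings shorter than $m$ are regular, so
this stops at a nonempty string $x$ after fewer than $n$ steps. To
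recover $v$, apply $\Phi^{-1}$ to $x$ exactly $n-|x|$ times. \qed

\end{document}
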